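\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\QQ}{\mathbf{Q}_G}
\newcommand{\Ol}[1]{[\mathcal{O}_{\mathbf{Q}_G}(#1)]}
\newcommand{\Os}[1]{[\mathcal{O}_{\mathbf{Q}_G(#1)}]}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Wafp}{W_{\mathrm{af}}^{\ge 0}}
\newcommand{\Iaf}{I_{\mathrm{af}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SD}{\mathsf{D}}
\newcommand{\SQ}{\mathsf{Q}}
\newcommand{\SR}{\mathsf{R}}
\newcommand{\Parl}{\overline{\mathrm{Par}(\lambda)}}
\DeclareMathOperator{\QB}{QB}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ed}{end}
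\DeclareMathOperator{\dn}{down}
\DeclareMathOperator{\Ht}{height}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title[A short proof of the general Chevalley formula]{A short proof of the general Chevalley formula\\ for semi-infinite flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chevalley formula of Lenart, Naito, and Sagaki for the equivariant $K$-group of a semi-infinite flag manifold, for all types, all weights, and all reduced chains of roots. To each alcove we attach a system of Demazure relations. We show that a quantum Bruhat operator carries the solutions for one alcove to those for an adjacent one, and that for a dominant alcove the solution is unique up to a scalar. The formula follows by crossing one wall at a time. We use neither the earlier formulas for dominant and anti-dominant weights nor the Yang--Baxter equation.
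\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the {\em general Chevalley formula} of Lenart, Naito, and Sagaki \cite[Theorem~33]{LNS}, restated below as Theorem~\ref{genchev}. It expands the product of an arbitrary line bundle class and a Schubert class in the equivariant $K$-group $K_{T\times\bC^*}(\QQ)$ of the {\em semi-infinite flag manifold} $\QQ$. Its terms are indexed by the objects of the {\em quantum alcove model} \cite{LL}, which are paths in the {\em quantum Bruhat graph} \cite{BFP}. The formula is the semi-infinite counterpart of the one of Lenart and Postnikov for $G/B$ \cite{LP}, and the results of \cite{LNS} on quantum $K$-theory are applications of a special case of it.

The proof in \cite{LNS} has three stages. It starts from the Chevalley formulas for dominant weights \cite{KNS} and for anti-dominant weights \cite{NOS}, both of which rest on standard monomial theory for semi-infinite LS paths. These are transported to the quantum alcove model by two bijections, built from quantum Deodhar lifts and the shellability of the quantum Bruhat graph. Finally, the two formulas are composed, and the resulting chain of roots is turned into an arbitrary reduced one by the Yang--Baxter equation. Kouno, Lenart, and Naito \cite{KLN} gave a combinatorial version of the last stage, keeping the first two. We know of no other proof.

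Our proof needs none of these stages. As in the papers above, the definition of the $K$-group reduces the formula to an identity between the graded characters of level-zero Demazure modules for two weights $\mu$ and $\mu+\lambda$ (Proposition~\ref{psi}). About these characters we quote only three standard facts, each concerning a single weight: their behavior under translations, the Demazure recursion, and their leading coefficient (Proposition~\ref{facts}). We view the Demazure recursion for $\mu$ as a system of linear relations attached to the translate $A_\circ+\mu$ of the fundamental alcove, and write down such a system for {\em every} alcove (Definition~\ref{defS}). The main step is a short calculation showing that a quantum Bruhat operator intertwines the systems of two adjacent alcoves (Proposition~\ref{cross}). For a dominant alcove there is just one solution with constant term $1$ (Proposition~\ref{normal}). Hence the product of the operators along any reduced alcove path from $A_\circ+\mu$ to $A_\circ+\mu+\lambda$ takes the characters for $\mu$ to an explicit multiple of those for $\mu+\lambda$. Expanding this product gives the formula.

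Several of the ideas come from earlier work. Combining intertwiners with a uniqueness statement is Cherednik's method for nonsymmetric Macdonald polynomials \cite{C}, which Ram and Yip \cite{RY} turned into an alcove walk formula. Up to conventions, our normalized solutions are the generating functions of quantum alcove paths of Orr and Shimozono \cite{OS}. Their wall-by-wall recursion is the one that Feigin and Makedonskyi \cite{FM} realized by generalized Weyl modules with characteristics; this is the work closest to ours. In particular, the character formula \eqref{GE}, which we obtain along the way, is known in other forms \cite{FMO,N}. Kato \cite{K1} pointed out that the characters are characterized by difference equations coming from Demazure operators, and Naito, Orr, and Sagaki \cite{NOS} used these operators in one step of their proof. What appears to be new is the use of Demazure relations for all alcoves, which treats positive and negative wall crossings alike and makes the choice of the chain irrelevant.

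\section{Background on the quantum Bruhat graph}

\subsection{Root systems}

Let $G$ be a connected, simply-connected simple complex algebraic group with maximal torus $T$. We write $\Phi\supset\Phi^+$ for its roots and positive roots, $\alpha_i$ and $\varpi_i$ ($i\in I$) for the simple roots and fundamental weights, $\theta$ for the highest root, and $\rho$ for the half-sum of $\Phi^+$. A root $\alpha$ has coroot $\alpha^\vee$, reflection $s_\alpha$, and sign $\sgn(\alpha)$, and $|\alpha|:=\sgn(\alpha)\alpha$. The symbol $[\alpha<0]$ is $1$ if $\alpha$ is negative and $0$ otherwise. Let $P\supset P^+$ be the weight lattice and the set of dominant weights, and put $\lambda_i:=\pair{\lambda}{\alpha_i^\vee}$ for $\lambda\in P$, $i\in I$. Let $Q^\vee$ be the coroot lattice and $Q^{\vee,+}:=\sum_{i\in I}\bZ_{\ge0}\alpha_i^\vee$.

The Weyl group $W$ has length function $\ell$, identity $e$, and longest element $w_\circ$. The affine Weyl group is $\Waf=\{wt_\xi\mid w\in W,\ \xi\in Q^\vee\}$, and $\Wafp$ is its subset given by $\xi\in Q^{\vee,+}$. Let $\Iaf:=I\sqcup\{0\}$. We use the conventions
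\[
\alpha_0:=-\theta\in\Phi,\qquad s_i:=s_{\alpha_i}\in W\quad(i\in\Iaf),
\]
and denote the Coxeter generators of $\Waf$ by $\sigma_i$. Thus $\sigma_i=s_i$ for $i\in I$, while $\sigma_0=s_\theta t_{-\theta^\vee}$.

Let $\Lambda:=\bZ(\!(q^{-1})\!)$, and let $\Lambda[P]$ be the group algebra of $P$, with basis $\be^\nu$. A weight $\nu$ {\em occurs} in $f\in\Lambda[P]$ if the coefficient of $\be^\nu$ is nonzero; the coefficient of $\be^0$ is the {\em constant term}. The group $\Waf$ acts by $\Lambda$-algebra automorphisms, with $wt_\xi(\be^\nu)=q^{-\pair{\nu}{\xi}}\be^{w\nu}$. Set
\[
z_\alpha:=q^{-[\alpha<0]}\,\be^{-\alpha}\quad(\alpha\in\Phi),\qquad z_i:=z_{\alpha_i}\quad(i\in\Iaf).
\]
Then
\begin{equation}\label{sigma}
z_\alpha z_{-\alpha}=q^{-1},\qquad \sigma_i(\be^\nu)=z_i^{\pair{\nu}{\alpha_i^\vee}}\be^\nu,\qquad \sigma_i(z_i)=z_i^{-1}.
\end{equation}

\subsection{The quantum Bruhat graph}

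\begin{dfn}[\cite{BFP}]
The graph $\QB(W)$ has vertex set $W$. For $w\in W$ and $\beta\in\Phi^+$, it has an edge $w\edge{\beta}ws_\beta$ when $\ell(ws_\beta)-\ell(w)$ equals $1$ (a {\em Bruhat edge}) or $1-2\pair{\rho}{\beta^\vee}$ (a {\em quantum edge}).
\end{dfn}

To treat both kinds of edges together, put
\[
d(w,\beta):=\ell(ws_\beta)-\ell(w)+2\pair{\rho}{\beta^\vee}\,[w\beta<0].
\]
Recall that $\ell(ws_\beta)>\ell(w)$ if and only if $w\beta>0$, and that $\ell(s_\beta)\le2\pair{\rho}{\beta^\vee}-1$ \cite[Lemma~4.3]{BFP}. Hence $d(w,\beta)\ge1$, with equality exactly when $w\edge{\beta}ws_\beta$ is an edge. Such an edge is quantum exactly when $w\beta<0$.

Part (3) of the next lemma is a form of the diamond lemma of \cite{LNSSS}. We include a proof.

\begin{lem}\label{diamond}
Let $i\in\Iaf$ and $w\in W$ satisfy $\gamma:=w^{-1}\alpha_i>0$. Put $v:=s_iw=ws_\gamma$, and let $\beta\in\Phi^+\setminus\{\gamma\}$.
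\begin{enumerate}
\item We have $\sigma_i(z_{v\beta})=z_{w\beta}$.
\item There is an edge $w\edge{\gamma}v$.
\item If $s_\beta\gamma>0$, then $w\edge{\beta}ws_\beta$ is an edge if and only if $v\edge{\beta}vs_\beta$ is. If $s_\beta\gamma<0$, then $w\edge{\beta}ws_\beta$ is not an edge.
\end{enumerate}
\end{lem}

\begin{proof}
For every root $\alpha\ne\pm\alpha_i$ we have
\begin{equation}\label{signs}
[s_i\alpha<0]=[\alpha<0]-\delta_{i0}\pair{\alpha}{\alpha_i^\vee}.
\end{equation}
This is clear for $i\in I$. For $i=0$ it holds because a positive root $\alpha\ne\theta$ has $\pair{\alpha}{\theta^\vee}\in\{0,1\}$, and $s_\theta\alpha=\alpha-\theta<0$ in the second case; negative roots are symmetric. By \eqref{sigma}, equation \eqref{signs} says that $\sigma_i(z_\alpha)=z_{s_i\alpha}$, which gives (1).

For $\alpha=\pm\alpha_i$, one must add $\pm1$ to the right-hand side of \eqref{signs}. Summing over $\alpha\in u\Phi^+$, where $u\in W$, we get
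\begin{equation}\label{length}
\ell(s_iu)-\ell(u)=\sgn(u^{-1}\alpha_i)-2\delta_{i0}\pair{u\rho}{\alpha_i^\vee}.
\end{equation}
For $u=w$ this reads $d(w,\gamma)=1$, which is (2). Now use \eqref{length} for $u=ws_\beta$ and $u=w$, and \eqref{signs} for $\alpha=w\beta$. The terms containing $\delta_{i0}$ cancel, since $ws_\beta\rho=w\rho-\pair{\rho}{\beta^\vee}w\beta$, and we are left with
\[
d(v,\beta)-d(w,\beta)=\sgn(s_\beta\gamma)-1.
\]
As $d(v,\beta)\ge1$, this proves (3).
\end{proof}

\section{Background on the quantum alcove model}

The {\em alcoves} are the connected components of the complement in $P\otimes\mathbb{R}$ of the hyperplanes $H_{\beta,k}:=\{p\mid\pair{p}{\beta^\vee}=k\}$, for $\beta\in\Phi$ and $k\in\bZ$. They are permuted by $W$ and by translations by weights. The reflection in $H_{\beta,k}$ is $s_{\beta,k}(p)=s_\beta p+k\beta$. An alcove is {\em dominant} if it lies in the dominant chamber, and $A_\circ$ is the dominant alcove having $0$ as a vertex. We write $B\edge{\beta}B'$ if the alcoves $B$ and $B'$ are adjacent along a wall $H_{\beta,k}$ and the root $\beta$ points from $B$ to $B'$. A sequence of successively adjacent alcoves is a {\em reduced alcove path} if it is a shortest one between its ends. Such a path crosses each hyperplane separating its ends once, and crosses no other. In particular, if its ends are dominant, then so are all its alcoves.

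\begin{dfn}[\cite{LP,LL,LNS}]
Let $\lambda\in P$. A {\em reduced $\lambda$-chain} is a sequence of roots $\Gamma=(\beta_1,\dots,\beta_m)$ coming from a reduced alcove path
\[
A_\circ=A_0\edge{-\beta_1}A_1\edge{-\beta_2}\cdots\edge{-\beta_m}A_m=A_\circ-\lambda.
\]
For $w\in W$, a subset $A=\{j_1<\dots<j_s\}$ of $\{1,\dots,m\}$ is {\em $w$-admissible} if $\QB(W)$ contains a path
\begin{equation}\label{path}
w=w_0\edge{|\beta_{j_1}|}w_1\edge{|\beta_{j_2}|}\cdots\edge{|\beta_{j_s}|}w_s.
\end{equation}
The set of such subsets, including the empty one, is denoted by $\CA(w,\Gamma)$.
\end{dfn}

Let $H_{\beta_j,-l_j}$ be the wall between $A_{j-1}$ and $A_j$. For $A\in\CA(w,\Gamma)$, let $n(A)$ be the number of $j\in A$ with $\beta_j<0$, and let $A^-\subseteq A$ index the quantum edges of \eqref{path}. The other statistics of \cite{LNS} are
\begin{align*}
\ed(w,A)&:=w_s, & \wt(w,A)&:=-w\,s_{\beta_{j_1},-l_{j_1}}\cdots s_{\beta_{j_s},-l_{j_s}}(-\lambda),\\
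\dn(w,A)&:=\sum_{j\in A^-}|\beta_j|^\vee, & \Ht(w,A)&:=\sum_{j\in A^-}\sgn(\beta_j)\bigl(\pair{\lambda}{\beta_j^\vee}-l_j\bigr).
\end{align*}
Writing out the affine reflections gives
\begin{equation}\label{wt}
\wt(w,A)=w_s\lambda+\sum_{a=1}^s l_{j_a}\,w_{a-1}\beta_{j_a}.
\end{equation}

\section{The Chevalley formula for semi-infinite flag manifolds}

We first state the two results from the literature on which our proof relies, and then the formula.

\subsection{Graded characters}

For $\mu\in P^+$ and $x\in\Waf$, let $V_x^-(\mu)$ be the Demazure submodule of the level-zero extremal weight module $V(\mu)$, as in \cite{KNS}. It is generated by the extremal vector of weight $x\mu$ over the negative part of the quantum affine algebra. We abbreviate its graded character as $g_x(\mu):=\gch V_x^-(\mu)\in\Lambda[P]$.

\begin{prop}\label{facts}
Let $\mu\in P^+$ and $w\in W$.
\begin{enumerate}
\item For $\xi\in Q^\vee$, we have $g_{wt_\xi}(\mu)=q^{-\pair{\mu}{\xi}}g_w(\mu)$.
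\item If $i\in\Iaf$ and $w^{-1}\alpha_i>0$, then $g_w(\mu)=\SD_i\,g_{\sigma_iw}(\mu)$, where $\SD_if:=(f-z_i^{-1}\sigma_if)/(1-z_i^{-1})$.
\item The coefficient of $\be^\mu$ in $g_e(\mu)$ is $c(\mu)^{-1}$, where $c(\mu):=\prod_{i\in I}\prod_{k=1}^{\mu_i}(1-q^{-k})$.
\end{enumerate}
\end{prop}

Part (1) is \cite[Proposition~D.1]{KNS}. Part (2) is the Demazure character formula of \cite[Theorem~A]{K1}, in the form of \cite[Proposition~6.6]{NOS}. Here $z_i^{-1}$ is the exponential of the $i$-th affine simple root, and $w^{-1}\alpha_i>0$ means that $w\prec\sigma_iw$ in the semi-infinite Bruhat order. Part (3) says that the top weight space has the graded dimension of a tensor product of rings of symmetric polynomials, in $\mu_i$ variables for each $i\in I$; see \cite[Theorem~4.16]{BN} and \cite[Section~1.2]{K1}. It is also the leading term of the formula for $g_e(\mu)$ in \cite{NS}. None of the three depends on a Chevalley formula.

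\subsection{The equivariant $K$-group}

The semi-infinite flag manifold $\QQ$ has Schubert varieties $\QQ(x)$ for $x\in\Wafp$, and line bundles $\mathcal{O}_{\QQ}(\nu)$ for $\nu\in P$; we index them as in \cite{KNS,LNS}. Let $\mathbf{K}$ be the $K$-group of $\QQ$ constructed in \cite{KNS}, equivariant for the Iwahori subgroup and loop rotation, with scalars extended to Laurent series in $q^{-1}$. The line bundles act on $\mathbf{K}$ by its construction. The group $K_{T\times\bC^*}(\QQ)\subset\mathbf{K}$ consists of the {\em convergent} sums $\sum_{x\in\Wafp}a_x\Os{x}$ with $a_x\in\bZ[q^{\pm1}][P]$. Convergence means that $\sum_x|a_x|\in\bZ[P](\!(q^{-1})\!)$, where absolute values are taken coefficientwise. A class is determined by the Euler characteristics of its twists by $\mathcal{O}_{\QQ}(-w_\circ\mu)$, in the following sense.

\begin{prop}[{\cite[Section~5]{KNS}; see also \cite[Section~1]{NOS}, \cite[Section~2]{O}}]\label{psi}
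There is an injective map $\Psi$ from $\mathbf{K}$ to the module of functions $P\to\bZ[P](\!(q^{-1})\!)$, taken modulo the functions vanishing on all sufficiently dominant weights, such that
\[
\Psi\bigl(\Ol{-w_\circ\lambda}\cdot\Os{x}\bigr):\mu\mapsto g_x(\mu+\lambda),\qquad
\Psi\Bigl(\sum_ya_y\Os{y}\Bigr):\mu\mapsto\sum_ya_y\,g_y(\mu)
\]
for all $\lambda\in P$, all $x\in\Wafp$, and all convergent sums.
\end{prop}

\subsection{The formula for an arbitrary weight}

For $\lambda\in P$, let $\Parl$ consist of the tuples $\bchi=(\chi^{(i)})_{i\in I}$ in which $\chi^{(i)}$ is a partition with at most $\max(\lambda_i,0)$ parts. Let $|\bchi|$ be the total size of these partitions, and put $\iota(\bchi):=\sum_{i\in I}\chi^{(i)}_1\alpha_i^\vee$, where $\chi_1^{(i)}$ is the largest part.

\begin{thm}[\cite{LNS}]\label{genchev}
For every $\lambda\in P$, every reduced $\lambda$-chain $\Gamma$, and every $x=wt_\xi\in\Wafp$, the following holds in $K_{T\times\bC^*}(\QQ)${\rm:}
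\begin{multline*}
\Ol{-w_\circ\lambda}\cdot\Os{x}=\\
\sum_{A\in\CA(w,\Gamma)}\ \sum_{\bchi\in\Parl}(-1)^{n(A)}q^{-\Ht(w,A)-\pair{\lambda}{\xi}-|\bchi|}\,\be^{\wt(w,A)}\,\Os{\ed(w,A)t_{\xi+\dn(w,A)+\iota(\bchi)}}.
\end{multline*}
\end{thm}

\section{Proof of Theorem~\ref{genchev}}

\subsection{Demazure relations for an arbitrary alcove}

For $i\in\Iaf$ and $n\in\bZ$, define
\[
\SD_{i,n}f:=\frac{\sigma_if-z_i^{\,n}f}{1-z_i}.
\]
By \eqref{sigma}, this is a $\Lambda$-linear operator on $\Lambda[P]$. Note that $\SD_{i,1}=\SD_i$. We have three rules:
\begin{align}
\SD_{i,n+1}f&=\SD_{i,n}f+z_i^{\,n}f,\label{D1}\\
\SD_{i,n}(yf)&=\sigma_i(y)\,\SD_{i,\,n-\pair{\nu}{\alpha_i^\vee}}f\qquad\text{for a monomial }y=q^b\be^\nu,\label{D2}\\
\SD_{i,n}\,\SD_{i,1-n}&=0.\label{D3}
\end{align}
The first two are immediate from the definition and \eqref{sigma}. For the third, $f':=\SD_{i,1-n}f$ satisfies $\sigma_if'=(f-z_i^{n-1}\sigma_if)/(1-z_i^{-1})=z_i^{\,n}f'$.

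For an alcove $B$ and a root $\gamma$, let $n_\gamma(B)$ be the integer $n$ such that $n-1<\pair{p}{\gamma^\vee}<n$ for $p\in B$. Then $n_{-\gamma}(B)=1-n_\gamma(B)$.

\begin{dfn}\label{defS}
Let $\CS(B)$ be the $\Lambda$-module of families $F=(F_w)_{w\in W}$ in $\Lambda[P]$ such that, for all $i\in\Iaf$ and $w\in W$,
\begin{equation}\label{rel}
\SD_{i,n_\gamma(B)}F_{s_iw}=\begin{cases}F_w&\text{if }\gamma>0,\\ 0&\text{if }\gamma<0,\end{cases}
\qquad\text{where }\gamma:=w^{-1}\alpha_i.
\end{equation}
\end{dfn}

It suffices to check the relations with $\gamma>0$. Indeed, if $\gamma<0$, then the relation for $(i,s_iw)$ says that $F_{s_iw}=\SD_{i,1-n_\gamma(B)}F_w$, and \eqref{D3} gives the relation for $(i,w)$.

\begin{lem}\label{char}
For $\mu\in P^+$, the family $G(\mu)$ defined by $G(\mu)_w:=\be^{-w\mu}g_w(\mu)$ lies in $\CS(A_\circ+\mu)$.
\end{lem}

\begin{proof}
Let $\gamma=w^{-1}\alpha_i>0$. Proposition~\ref{facts}\,(1) gives $g_{\sigma_iw}(\mu)=\sigma_i(\be^{w\mu})\,G(\mu)_{s_iw}$. By Proposition~\ref{facts}\,(2) and \eqref{D2}, it follows that
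\[
g_w(\mu)=\be^{w\mu}\,\SD_{i,\,1+\pair{\mu}{\gamma^\vee}}G(\mu)_{s_iw}.
\]
This is \eqref{rel}, because $n_\gamma(A_\circ+\mu)=1+\pair{\mu}{\gamma^\vee}$.
\end{proof}

\begin{lem}\label{base}
We have $\CS(A_\circ)=\Lambda\cdot\mathbf{1}$, where $\mathbf{1}$ is the family with all entries $1$.
\end{lem}

\begin{proof}
The relations are $F_w=\SD_iF_{s_iw}$ for $w^{-1}\alpha_i>0$. Since $\SD_i$ is the identity on $\Lambda$, the solutions with all entries in $\Lambda$ are exactly the multiples of $\mathbf{1}$. So we take a solution $F\ne0$ and show that only the weight $0$ occurs in it.

Fix a $W$-invariant Euclidean norm, and let $r$ be the largest norm of a weight occurring in some $F_w$. Let $f(w,\nu)\in\Lambda$ be the coefficient of $\be^\nu$ in $F_w$, and let $X$ be the finite nonempty set of pairs $(w,\nu)$ with $\|\nu\|=r$ and $f(w,\nu)\ne0$. With $b=\pair{\nu}{\alpha_i^\vee}$, we have
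\[
\SD_i\be^\nu=\begin{cases}(1+z_i^{-1}+\dots+z_i^{\,b})\,\be^\nu&\text{if }b\le0,\\ -(z_i+\dots+z_i^{\,b-1})\,\be^\nu&\text{if }b>0,\end{cases}
\]
where the last sum is empty for $b=1$. Weights strictly between $\nu$ and $s_i\nu$ are shorter than $\nu$. Therefore, if $w^{-1}\alpha_i>0$ and $\|\nu\|=r$, then comparing coefficients in $F_w=\SD_iF_{s_iw}$ gives
\begin{equation}\label{step}
f(w,\nu)=q^{a\delta_{i0}}f(s_iw,\,\nu-a\alpha_i),\qquad a:=\max(\pair{\nu}{\alpha_i^\vee},0).
\end{equation}
Here $\nu-a\alpha_i$ is $\nu$ or $s_i\nu$. Every $w$ has an index $i$ with $w^{-1}\alpha_i>0$: some $i\in I$ if $w\ne w_\circ$, and $i=0$ if $w=w_\circ$. So \eqref{step} leads from each element of $X$ to another, and iterating it we reach a cycle. Denote the data of the steps of this cycle by $(w_t,\nu_t,i_t,a_t)$.

Going once around the cycle multiplies a nonzero element of $\Lambda$ by $q^{\sum_ta_t\delta_{i_t0}}$ without changing it. Hence $a_t=0$ whenever $i_t=0$. We also have $\sum_ta_t\alpha_{i_t}=0$, and the simple roots are linearly independent, so all $a_t$ vanish. Thus all $\nu_t$ equal a single weight $\nu$, and $\pair{\nu}{\alpha_{i_t}^\vee}\le0$ for all $t$.

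Since $w_t\rho$ returns to its initial value as well, we have $\sum_t\pair{w_t\rho}{\alpha_{i_t}^\vee}\,\alpha_{i_t}=0$. The coefficients are positive, because $w_t^{-1}\alpha_{i_t}>0$. Proper subsets of $\{\alpha_i\mid i\in\Iaf\}$ are linearly independent, so every $i\in\Iaf$ is among the $i_t$. Hence $\nu$ is anti-dominant and $\pair{\nu}{\theta^\vee}\ge0$. This forces $\nu=0$, and so $r=0$.
\end{proof}

\subsection{Quantum Bruhat operators and wall crossing}

For $\beta\in\Phi^+$ and $k\in\bZ$, we define a $\Lambda$-linear operator on families, a variant of the quantum Bruhat operators of \cite{BFP,LNS}:
\[
(\SQ_{\beta,k}F)_w:=\begin{cases}z_{w\beta}^{\,k}\,F_{ws_\beta}&\text{if $w\edge{\beta}ws_\beta$ is an edge of $\QB(W)$},\\ 0&\text{otherwise}.\end{cases}
\]
Since $d(w,\beta)+d(ws_\beta,\beta)=2\pair{\rho}{\beta^\vee}$, there are edges in both directions between $w$ and $ws_\beta$ exactly when $\beta$ is simple. By \eqref{sigma}, it follows that
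\begin{equation}\label{square}
(1-\SQ_{\beta,k})(1+\SQ_{\beta,k})=1-\SQ_{\beta,k}^2=\begin{cases}1-q^{-k}&\text{if $\beta$ is simple},\\ 1&\text{otherwise}.\end{cases}
\end{equation}

\begin{prop}\label{cross}
Let $\beta\in\Phi^+$ and $\epsilon=\pm1$, and suppose that $B\edge{\epsilon\beta}B'$, with common wall $H_{\beta,k}$. Then $1+\epsilon\SQ_{\beta,k}$ maps $\CS(B)$ into $\CS(B')$.
\end{prop}

\begin{proof}
Let $F\in\CS(B)$ and $\SQ:=\SQ_{\beta,k}$. Fix $i$ and $w$ with $\gamma:=w^{-1}\alpha_i>0$, and put $v:=s_iw$ and $n:=n_\gamma(B')$. We must show that
\begin{equation}\label{goal}
\SD_{i,n}F_v+\epsilon\,\SD_{i,n}(\SQ F)_v=F_w+\epsilon\,(\SQ F)_w.
\end{equation}
From $B'=s_\beta B+k\beta$ we get $n-k\pair{\beta}{\gamma^\vee}=n_{s_\beta\gamma}(B)$. The monomial $z_{v\beta}^{\,k}$ has weight $-kv\beta$, and $\pair{-kv\beta}{\alpha_i^\vee}=k\pair{\beta}{\gamma^\vee}$. So \eqref{D2}, followed by the relation \eqref{rel} for $(i,ws_\beta)$, yields
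\begin{equation}\label{key}
\SD_{i,n}\bigl(z_{v\beta}^{\,k}F_{vs_\beta}\bigr)=\sigma_i(z_{v\beta})^k\,\SD_{i,n_{s_\beta\gamma}(B)}F_{vs_\beta}
=\begin{cases}\sigma_i(z_{v\beta})^kF_{ws_\beta}&\text{if }s_\beta\gamma>0,\\ 0&\text{if }s_\beta\gamma<0.\end{cases}
\end{equation}

Suppose that $\gamma\ne\beta$. Then $n=n_\gamma(B)$, so $\SD_{i,n}F_v=F_w$. By \eqref{key} and Lemma~\ref{diamond}\,(1),\,(3), we also have $\SD_{i,n}(\SQ F)_v=(\SQ F)_w$, both sides being $0$ if $s_\beta\gamma<0$. This gives \eqref{goal}.

Suppose that $\gamma=\beta$. Then $\SD_{i,n}(\SQ F)_v=0$ by \eqref{key}, and $(\SQ F)_w=z_i^{\,k}F_v$ by Lemma~\ref{diamond}\,(2). The pair $(n_\gamma(B),n)$ is $(k,k+1)$ if $\epsilon=1$, and $(k+1,k)$ if $\epsilon=-1$. In both cases \eqref{D1} gives $\SD_{i,n}F_v=F_w+\epsilon z_i^{\,k}F_v$, which is \eqref{goal}.
\end{proof}

\begin{prop}\label{normal}
For each dominant alcove $B$, the module $\CS(B)$ is free of rank one over $\Lambda$, and has a unique generator $E(B)$ whose entries have constant term $1$. If $B\edge{\beta}B'$ are dominant alcoves with $\beta>0$ and common wall $H_{\beta,k}$, then
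\begin{equation}\label{rec}
E(B')=(1+\SQ_{\beta,k})\,E(B).
\end{equation}
\end{prop}

\begin{proof}
For any alcove $C$, let $h(C)$ be the number of hyperplanes $H_{\alpha,l}$ with $\alpha>0$ and $l\ne0$ that separate $C$ from the origin. The function $h$ is $W$-invariant, and its values on adjacent alcoves differ by at most $1$. We show by induction on $h(B)$ that, for $B$ dominant, $\CS(B)$ is generated by a family $E$ with the following property:
\begin{equation}\label{support}
h(wB+\nu)<h(B)\quad\text{whenever $\nu$ occurs in $E_w-1$}.
\end{equation}
This excludes $\nu=0$. So the entries of $E$ have constant term $1$, and this determines $E$ among the generators.

For $A_\circ$ we take $E=\mathbf{1}$, by Lemma~\ref{base}. Any other dominant alcove $B'$ is part of a pair $B\edge{\beta}B'$ as in the statement, namely the last step of a reduced alcove path from $A_\circ$ to $B'$. Consider any such pair. Then $k\ge1$ and $h(B')=h(B)+1$. Since $1-q^{-k}$ is a unit of $\Lambda$, Proposition~\ref{cross} and \eqref{square} show that $1+\SQ_{\beta,k}$ is an isomorphism from $\CS(B)$ onto $\CS(B')$. Hence $E':=(1+\SQ_{\beta,k})E$ generates $\CS(B')$, where $E=E(B)$.

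It remains to check \eqref{support} for $E'$ and $B'$, which will also prove \eqref{rec}. Let $\nu$ occur in $E'_w-1$. If $\nu$ occurs in $E_w-1$, then $h(wB'+\nu)\le h(wB+\nu)+1\le h(B)$. Otherwise $\nu':=\nu+kw\beta$ occurs in $E_{ws_\beta}$, so either $\nu'=0$ or $\nu'$ occurs in $E_{ws_\beta}-1$. As $B'=s_\beta B+k\beta$, we get $h(wB'+\nu)=h(ws_\beta B+\nu')\le h(B)$. In both cases $h(wB'+\nu)<h(B')$.
\end{proof}

By Lemma~\ref{char}, the family $G(\mu)$ is a multiple of $E(A_\circ+\mu)$. The multiplier is the constant term of $G(\mu)_e$, which is given by Proposition~\ref{facts}\,(3). Thus
\begin{equation}\label{GE}
G(\mu)=c(\mu)^{-1}E(A_\circ+\mu)\qquad\text{for all }\mu\in P^+.
\end{equation}

\begin{exa}
In type $A_2$ we have $A_\circ\edge{\theta}B\edge{\alpha_1}A_\circ+\varpi_1$, with walls $H_{\theta,1}$ and $H_{\alpha_1,1}$. An edge labeled $\theta$ starts at $s_1$ but not at $e$, so $E(B)_e=1$ and $E(B)_{s_1}=1+\be^{-\alpha_2}$. The second crossing gives $E(A_\circ+\varpi_1)_e=1+\be^{-\alpha_1}(1+\be^{-\alpha_2})$. By \eqref{GE}, $g_e(\varpi_1)$ is the character of the vector representation divided by $1-q^{-1}$.
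\end{exa}

\subsection{Completion of the proof}

Let $\lambda$, $\Gamma$, and $x=wt_\xi$ be as in Theorem~\ref{genchev}. Take any $\mu\in P^+$ with $\mu+\lambda\in P^+$, and put $B_j:=A_j+\mu+\lambda$. Then
\[
A_\circ+\mu=B_m\edge{\beta_m}\cdots\edge{\beta_2}B_1\edge{\beta_1}B_0=A_\circ+\mu+\lambda
\]
is a reduced alcove path with dominant ends, so all $B_j$ are dominant. The wall between $B_j$ and $B_{j-1}$ is $H_{|\beta_j|,k_j}$, where
\begin{equation}\label{kj}
k_j:=\sgn(\beta_j)\bigl(\pair{\mu+\lambda}{\beta_j^\vee}-l_j\bigr).
\end{equation}
Set $\SR_j:=1+\sgn(\beta_j)\,\SQ_{|\beta_j|,k_j}$. We compute $\SR_1\cdots\SR_m\,G(\mu)$ in two ways.

First, by \eqref{rec} and \eqref{square}, we have $\SR_jE(B_j)=(1-q^{-k_j})E(B_{j-1})$ if $-\beta_j$ is a simple root, and $\SR_jE(B_j)=E(B_{j-1})$ otherwise. For $i\in I$, the path crosses $H_{\alpha_i,k}$ in the direction $-\alpha_i$ exactly when $\mu_i+\lambda_i<k\le\mu_i$, and then it does so once. By \eqref{GE}, the family $\SR_1\cdots\SR_m\,G(\mu)$ is therefore $G(\mu+\lambda)$ multiplied by
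\[
\frac{c(\mu+\lambda)}{c(\mu)}\prod_{i\in I}\ \prod_{\mu_i+\lambda_i<k\le\mu_i}(1-q^{-k})=\prod_{i\in I}\ \prod_{1\le k\le\lambda_i}(1-q^{-k-\mu_i}).
\]
The inverse of this product is $\sum_{\bchi\in\Parl}q^{-|\bchi|-\pair{\mu}{\iota(\bchi)}}$, because a column of height $k$ in $\chi^{(i)}$ contributes $k+\mu_i$ to $|\bchi|+\pair{\mu}{\iota(\bchi)}$. Hence
\begin{equation}\label{first}
G(\mu+\lambda)=\sum_{\bchi\in\Parl}q^{-|\bchi|-\pair{\mu}{\iota(\bchi)}}\;\SR_1\cdots\SR_m\,G(\mu).
\end{equation}

Second, we expand the product of operators. By the definition of $\SQ_{\beta,k}$, and in the notation of \eqref{path},
\begin{equation}\label{second}
\bigl(\SR_1\cdots\SR_m\,G(\mu)\bigr)_w=\sum_{A\in\CA(w,\Gamma)}(-1)^{n(A)}\Bigl(\prod_{a=1}^s z_{w_{a-1}|\beta_{j_a}|}^{\,k_{j_a}}\Bigr)\,\be^{-w_s\mu}\,g_{w_s}(\mu).
\end{equation}
Consider the monomial in parentheses. The root $w_{a-1}|\beta_{j_a}|$ is negative exactly when $j_a\in A^-$. So by \eqref{kj}, the exponent of $q$ in this monomial is
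\[
-\sum_{j\in A^-}k_j=-\Ht(w,A)-\pair{\mu}{\dn(w,A)}.
\]
By \eqref{kj}, a telescoping sum, and \eqref{wt}, its weight is
\[
\sum_{a=1}^s\bigl(w_a(\mu+\lambda)-w_{a-1}(\mu+\lambda)+l_{j_a}w_{a-1}\beta_{j_a}\bigr)=\wt(w,A)+w_s\mu-w(\mu+\lambda).
\]

Now substitute \eqref{second} into the $w$-entry of \eqref{first}, multiply by $q^{-\pair{\mu+\lambda}{\xi}}\be^{w(\mu+\lambda)}$, and apply Proposition~\ref{facts}\,(1) on both sides. The result is
\begin{multline}\label{identity}
g_x(\mu+\lambda)=\\
\sum_{A\in\CA(w,\Gamma)}\ \sum_{\bchi\in\Parl}(-1)^{n(A)}q^{-\Ht(w,A)-\pair{\lambda}{\xi}-|\bchi|}\,\be^{\wt(w,A)}\,g_{\ed(w,A)t_{\xi+\dn(w,A)+\iota(\bchi)}}(\mu).
\end{multline}

The sum in Theorem~\ref{genchev} involves only elements of $\Wafp$. It is convergent, since there are finitely many $A$, and finitely many $\bchi$ of each size. So it is an element of $K_{T\times\bC^*}(\QQ)$. Equation \eqref{identity} holds for all sufficiently dominant $\mu$, so the two sides of the theorem have the same image under the injective map $\Psi$ of Proposition~\ref{psi}. They are therefore equal. \qed

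\section{The quantum $K$-theory of flag manifolds}

We close by recalling from \cite[Section~6]{LNS} how the theorem is applied. In this section $B$ denotes the Borel subgroup of $G$. Let $[\mathcal{O}^w]$ be the opposite Schubert classes in the small equivariant quantum $K$-theory $QK_T(G/B)$, and let $Q^\xi$ be the monomials in the Novikov variables. Kato \cite{K2} constructed an isomorphism from $QK_T(G/B)$ onto the group $K_T(\QQ)$ obtained by setting $q=1$. In the conventions of \cite{LNS}, it sends $\be^\nu Q^\xi[\mathcal{O}^w]$ to $\be^{-\nu}\Os{wt_\xi}$, and it turns quantum multiplication by $[\mathcal{O}_{G/B}(-\varpi_k)]=\be^{\varpi_k}(1-[\mathcal{O}^{s_k}])$ into the tensor product with $\Ol{w_\circ\varpi_k}$.

\begin{cor}[\cite{LNS}]\label{qk}
For $k\in I$, $w\in W$, and any reduced $(-\varpi_k)$-chain $\Gamma$, the following holds in $QK_T(G/B)${\rm:}
\[
[\mathcal{O}^{s_k}]\cdot[\mathcal{O}^w]=[\mathcal{O}^w]-\sum_{A\in\CA(w,\Gamma)}(-1)^{|A|}\,Q^{\dn(w,A)}\,\be^{-\varpi_k-\wt(w,A)}\,[\mathcal{O}^{\ed(w,A)}].
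\]
\end{cor}

\begin{proof}
Take $\lambda=-\varpi_k$ and $\xi=0$ in Theorem~\ref{genchev}. All roots of $\Gamma$ are negative, so $n(A)=|A|$, and $\Parl$ contains only the tuple of empty partitions. Set $q=1$ and apply Kato's isomorphism.
\end{proof}

The type $A$ results of \cite{LNS}, including the theorem that quantum Grothendieck polynomials represent Schubert classes, use the Chevalley formula only through Corollary~\ref{qk}. Their derivations in \cite[Section~6]{LNS} apply without change.

\end{document}
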